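\documentclass[12pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf\Large Clustered Coloring and Layered Treewidth:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Wood proved that graphs of bounded layered treewidth with no $K_{s,t}$
subgraph can be colored with $s+2$ colors so that all monochromatic components
have bounded size. Their proof takes about 70 pages. This paper gives a
self-contained proof in about three pages. The edges are split into an
$(s-1)$-degenerate graph and a graph of bounded degree. The second graph is used
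to forbid at most two colors at each vertex, and the first is then colored
greedily. For fixed $s$, the resulting clustering is polynomial in $t$ and the
layered treewidth. The proof also allows a bounded number of apex vertices.
Finally, we show that $s+2$ colors are needed for every $s$, which answers a
question of Liu and Wood.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about colorings in which adjacent vertices may share a color,
provided that no color spreads over a large connected subgraph. Given an
assignment of colors to the vertices of a graph, a \emph{monochromatic component}
is a component of the subgraph induced by one color class. The coloring has
\emph{clustering} $\eta$ if no monochromatic component has more than $\eta$
vertices. For a class of graphs, one seeks the least number of colors with which
the clustering can be bounded throughout the class. The survey \cite{WoodSurvey}
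covers this topic.

In a series of papers, Liu and Wood \cite{LW1,LW2,LW3} showed that in many sparse
classes this number is governed by the smaller side of an excluded complete
bipartite subgraph. The series rests on a theorem about layered treewidth, proved
in \cite{LW1} by analyzing an intricate coloring algorithm. Short proofs are known
for graphs of bounded degree \cite{DEMWW,LW4}. Dujmovi\'c, Esperet, Morin and Wood
\cite{DEMW} avoided the theorem in their work on minor-closed classes, but did not
reprove it. We know of no other proof of the full theorem, and our purpose is to
give a short one.

\subsection{Main Results}

A \emph{tree-decomposition} of a graph $G$ consists of a tree $T$ and \emph{bags}
$X_p\subseteq V(G)$, one for each node $p$ of $T$, subject to two conditions: the
ends of each edge share a bag, and the nodes whose bags contain any given vertex
form a non-empty subtree. The \emph{treewidth} of $G$ is the least $k$ for which
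all bags can be chosen to have size at most $k+1$. A \emph{layering} of $G$ is a
partition $(V_1,V_2,\dots)$ of $V(G)$ into possibly empty \emph{layers}, such that
the ends of each edge are in the same layer or in consecutive layers. We say that
$G$ has \emph{layered treewidth} at most $w$ if it has a tree-decomposition and a
layering in which each bag has at most $w$ vertices in each layer. This parameter
is due to Dujmovi\'c, Morin and Wood \cite{DMW} and to Shahrokhi \cite{Shahrokhi}.

The following is the main theorem of \cite{LW1}, with an explicit bound added.

\begin{theorem}
\label{thm:main}
Let $s,t,w\in\N$. If a graph $G$ has layered treewidth at most $w$ and has no
$K_{s,t}$ subgraph, then $G$ is $(s+2)$-colorable with clustering
\[
\eta=\bigl(6(s+2)\,w\,t\,(5w)^s\bigr)^{(4s+11)^2}.
\]
\end{theorem}

The proof has three steps. First, $G$ has a spanning subgraph $B$ of bounded
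degree such that $G-E(B)$ is $(s-1)$-degenerate. Second, there are vertex sets
$R_1,\dots,R_{s+2}$, with no vertex in more than two of them, such that each graph
$B-R_i$ has only small components. Third, we forbid color $i$ on $R_i$. Each
vertex still has $s$ colors available, which is enough to properly color $G-E(B)$.
Every monochromatic component then lies in some $B-R_i$, and so is small.

Liu and Wood also proved a version with apex vertices. It needs only a few more
lines here.

\begin{theorem}
\label{thm:apex}
Given $s,t,w\in\N$ and $\xi\in\N_0$, there is $\eta\in\N$ with the following
property. If $G$ has no $K_{s,t}$ subgraph, and deleting at most $\xi$ vertices
from $G$ leaves a graph of layered treewidth at most $w$, then $G$ is
$(s+2)$-colorable with clustering $\eta$.
\end{theorem}

Liu and Wood \cite{LW1} asked whether $s+1$ colors suffice in
Theorem~\ref{thm:main} when $s\geq2$; the question is repeated in \cite{DEMW}. The
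answer is no.

\begin{theorem}
\label{thm:lower}
For all $s,\eta\in\N$, some graph with layered treewidth at most $s+1$ and with no
$K_{s,s+6}$ subgraph is not $(s+1)$-colorable with clustering $\eta$.
\end{theorem}

In contrast, for $s\geq3$, graphs that exclude a $K_{s,t}$ subgraph and a fixed
apex graph as a minor are $(s+1)$-colorable with bounded clustering \cite{DEMW}.

\subsection{Applications}

The explicit bound carries over to the applications in \cite{LW1}. For example,
suppose that $G$ has a drawing in a surface of Euler genus $g$ in which each edge
is crossed at most $k$ times. Then $G$ has layered treewidth at most $(4g+6)(k+1)$
by \cite{DEW}, and has no $K_{3,t}$ subgraph for $t=3k(2g+3)(2g+2)+2$ by
\cite{OOW}. Taking $s=3$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Graphs that can be drawn in a surface of Euler genus $g$ with at most $k$
crossings on each edge are $5$-colorable with clustering polynomial in $g$
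and~$k$.
\end{corollary}

\subsection{Related Work}

The proof of Theorem~\ref{thm:main} is self-contained, but most of its ingredients
have earlier sources.

The first step is essentially due to Ossona de Mendez, Oum and Wood \cite{OOW}.
They proved that a sparse graph with no $K_{s,t}$ subgraph has a vertex of degree
less than $s$ or an edge whose ends have bounded degree. Following He et al.\
\cite{He}, they deduced the splitting of the edges for $s=2$. We read off the
required vertex or edge directly from a tree-decomposition. The idea of setting
aside an $(s-1)$-degenerate set of edges for the purpose of clustered coloring
also appears in the quasi-tree-partitions of Liu and Wood \cite{LW5}, which apply
to graphs of bounded treewidth.

The second step starts from the tree-partition theorem, which appears in a paper
of Ding and Oporowski \cite{DO}. Dvo\v{r}\'ak and Sereni \cite{DS} broke graphs
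into small pieces by deleting levels of a tree-partition. Our two rounds, with a
contraction between them, adapt the proof of the case $s=1$ by Dujmovi\'c,
Esperet, Morin, Walczak and Wood \cite{DEMWW}. Families such as
$R_1,\dots,R_{s+2}$ are familiar in dimension theory, where they go back to
Kolmogorov and Ostrand; see \cite{BDLM}. Indeed, apart from the explicit bound,
their existence follows from \cite{BDLM} and the theorem of Bonamy et al.\
\cite{Bonamy} that classes of bounded layered treewidth have asymptotic dimension
at most~$2$. Esperet and Wood \cite{EW} used similar families to color strong
products.

The main new point is the third step: such a family for $B$ serves as a
list-assignment for $G-E(B)$. This separates the two hypotheses of the theorem,
and removes the need to track monochromatic components as they grow.

\subsection{Notation}

Graphs are finite and simple. We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and
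$[n]=\{1,\dots,n\}$. A graph is \emph{$d$-degenerate} if each of its non-empty
subgraphs has a vertex of degree at most $d$. A graph is \emph{$c$-fragmented} if
each of its components has at most $c$ vertices. Layers with non-positive index
are empty. We use without comment that deletions do not increase layered
treewidth, that deletions and contractions do not increase treewidth, and that the
treewidth of a graph is the maximum treewidth of its components.

\subsection{Organization of the Paper}

Section~\ref{sec:split} splits the edges. Section~\ref{sec:tw} treats graphs of
bounded treewidth and bounded degree. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main} from Lemma~\ref{lem:main}, whose proof is in
Section~\ref{sec:mainlemma}. Theorems~\ref{thm:apex} and~\ref{thm:lower} are
proved in Sections~\ref{sec:apex} and~\ref{sec:lower}, and
Section~\ref{sec:open} lists some questions.

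\section{Splitting the Edges}
\label{sec:split}

This is the only place where the excluded subgraph is used. The set $Z$ below is
included for Theorem~\ref{thm:apex}; for Theorem~\ref{thm:main} it is empty.

\begin{lemma}
\label{lem:split}
Let $s,t,w\in\N$ and $\xi\in\N_0$, and put $r:=5w+\xi$ and $\Delta:=tr^s$. Let $G$
be a graph with no $K_{s,t}$ subgraph, and let $Z$ be a set of at most $\xi$
vertices such that $G-Z$ has layered treewidth at most $w$. Then $G$ has a
spanning subgraph $B$ of maximum degree at most $\Delta$ such that $G-E(B)$ is
$(s-1)$-degenerate.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|+|E(G)|$, the empty graph being trivial. Call a vertex
\emph{big} if its degree in $G$ exceeds $\Delta$. If some vertex $v$ has degree
less than $s$, apply induction to $G-v$ and add $v$ to $B$ as an isolated vertex.
If some edge $e$ has no big end, apply induction to $G-e$ and add $e$ to $B$.

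Suppose that neither case applies. Then every vertex has degree at least $s$ and
every edge has a big end; in particular, there is a big vertex. We find a big
vertex $x$ and a set $P$ of at most $r$ vertices such that
\begin{equation}
\label{eq:P}
\text{if $y\notin P$ is adjacent to $x$, then all the neighbors of $y$ are in $P$.}
\end{equation}
This gives a contradiction. Indeed, each such $y$ is a common neighbor of some $s$
vertices of $P$, and any $s$ vertices have at most $t-1$ common neighbors. So $x$
has degree at most $r+(t-1)\binom rs\leq\Delta$.

If all big vertices are in $Z$, then \eqref{eq:P} holds for $P:=Z$ and any big
vertex $x$. Otherwise, take a tree-decomposition $(T,(X_p))$ and a layering
$(V_1,V_2,\dots)$ of $G-Z$ in which each bag has at most $w$ vertices in each
layer. Root $T$, and define the \emph{top} of a vertex to be the node nearest the
root whose bag contains it. Choose a big vertex $x\notin Z$ whose top $p$ is as
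deep as possible. Say $x\in V_i$, and let
\[
P:=Z\cup\bigl(X_p\cap(V_{i-2}\cup\dots\cup V_{i+2})\bigr).
\]
Let $T_p$ be the subtree formed by $p$ and its descendants. If a vertex is in a
bag of $T_p$ but not in $X_p$, then all its bags are in $T_p-p$, so it is not big,
by the choice of $x$.

Let $y\notin P$ be adjacent to $x$. Then $y\in V_{i-1}\cup V_i\cup V_{i+1}$, so
$y\notin X_p$. Since $y$ shares a bag with $x$, it is in a bag of $T_p$. Hence all
the bags containing $y$ are in $T_p$, and $y$ is not big. Now let $z\notin Z$ be
adjacent to $y$. Then $z$ is big and is in a bag of $T_p$, so $z\in X_p$. Also
$z\in V_{i-2}\cup\dots\cup V_{i+2}$. Thus $z\in P$, which proves \eqref{eq:P}.
\end{proof}

\section{Fragmenting Graphs of Bounded Treewidth}
\label{sec:tw}

The first lemma of this section is a form of the tree-partition theorem \cite{DO},
with the parts grouped by depth. We include a proof, which uses the standard
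device of closing a set of nodes under branch points.

\begin{lemma}
\label{lem:layers}
Let $\tau,\Delta\in\N$, and let $H$ be a graph with treewidth less than $\tau$ and
maximum degree at most $\Delta$. Then $H$ has a layering such that, for every
$m\in\N$, each connected subgraph contained in $m$ consecutive layers has at most
$(3\tau\Delta)^{2m}$ vertices.
\end{lemma}

\begin{proof}
We first prove the following.
\begin{itemize}
\item[$(*)$] If $C$ is a subgraph of $H$ and $\emptyset\neq U\subseteq V(C)$, then
there is a set $Y$ with $U\subseteq Y\subseteq V(C)$ and $|Y|\leq2\tau|U|$, such
that each component of $C-Y$ has at most $2\tau$ neighbors in $Y$.
\end{itemize}
Take a tree-decomposition of $C$ with tree $T$ and bags of size at most $\tau$.
For each vertex of $U$, mark one node whose bag contains it. Then mark the nodes
of degree at least $3$ in the minimal subtree containing these nodes. The set $M$
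of marked nodes has size at most $2|U|$, and each component of $T-M$ is adjacent
to at most two nodes of $M$. Let $Y$ be the union of the marked bags. The bags
that meet a given component of $C-Y$ all belong to one component $K$ of $T-M$. So
its neighbors in $Y$ lie in the bags of the marked nodes adjacent to $K$. This
proves $(*)$.

We now define layers $W_1,W_2,\dots$ in turn. Let
$H_i:=H-(W_1\cup\dots\cup W_{i-1})$, and consider each component $C$ of $H_i$. If
$i=1$, let $U$ consist of any one vertex of $C$. If $i>1$, let $U$ be the set of
vertices of $C$ with a neighbor in $W_{i-1}$. By the previous step, $C$ then has
at least one and at most $2\tau$ neighbors in $W_{i-1}$. In both cases
$1\leq|U|\leq2\tau\Delta$. Let $W_i\cap V(C)$ be the set $Y$ given by $(*)$, so
that
\[
1\leq|W_i\cap V(C)|\leq q:=4\tau^2\Delta.
\]
Eventually every vertex is placed in a layer. The result is a layering, since
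$W_i$ contains all the neighbors of $W_{i-1}$ in $H_i$.

We claim that each component $C$ of each $H_i$ has at most $(2q\Delta)^m$ vertices
in $W_i\cup\dots\cup W_{i+m-1}$. This is clear for $m=1$. For $m>1$, note that
$C-W_i$ has at most $q\Delta$ components, each of which is a component of
$H_{i+1}$. Induction on $m$ gives the bound
$q+q\Delta(2q\Delta)^{m-1}\leq(2q\Delta)^m$. The lemma follows, because
$2q\Delta\leq(3\tau\Delta)^2$.
\end{proof}

Such a layering provides many disjoint sets whose deletion leaves small
components. We need these sets to avoid a given set $A$.

\begin{lemma}
\label{lem:disjoint}
Let $k,a,\tau,\Delta\in\N$, and let $H$ be a graph with treewidth less than $\tau$
and maximum degree at most $\Delta$. Let $A\subseteq V(H)$ be such that $H[A]$ is
$a$-fragmented. Then there are pairwise disjoint sets
$S_1,\dots,S_k\subseteq V(H)\setminus A$ such that each $H-S_i$ is $c$-fragmented,
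where $c:=a(3\tau a\Delta)^{4k}$.
\end{lemma}

\begin{proof}
Contract each component of $H[A]$ to a vertex. The resulting graph has treewidth
less than $\tau$ and maximum degree at most $a\Delta$. Apply
Lemma~\ref{lem:layers} to it, and undo the contractions. We obtain a layering
$(W_1,W_2,\dots)$ of $H$ in which each component of $H[A]$ lies in a single layer,
and each connected subgraph contained in $2k$ consecutive layers has at most $c$
vertices. For $i\in[k]$, let
\[
S_i:=\bigcup_{j\equiv 2i-1\ (\mathrm{mod}\ 2k)}(W_j\cup W_{j+1})\setminus A.
\]
These sets are pairwise disjoint. If $j\equiv2i-1\pmod{2k}$, then $H-S_i$ has no
edge between $W_j$ and $W_{j+1}$, since both ends of such an edge would be in $A$,
and hence in the same layer. So each component of $H-S_i$ is contained in $2k$
consecutive layers.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

\subsection{List-Coloring Setup}

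The entire coloring argument is contained in the next observation.

\begin{lemma}
\label{lem:color}
Let $B$ be a spanning subgraph of a graph $G$ such that $G-E(B)$ is
$(s-1)$-degenerate. Suppose that $R_1,\dots,R_{s+2}\subseteq V(G)$, that no vertex
is in more than two of these sets, and that each $B-R_i$ is $\eta$-fragmented.
Then $G$ is $(s+2)$-colorable with clustering $\eta$.
\end{lemma}

\begin{proof}
Give each vertex $v$ the list $L(v):=\{i\in[s+2]:v\notin R_i\}$, which has at
least $s$ elements. Order the vertices so that each has at most $s-1$ earlier
neighbors in $G-E(B)$. In this order, give each vertex a color from its list that
is not used on any of those neighbors. Now every edge of $G$ whose ends have the
same color is an edge of $B$, and no vertex of $R_i$ has color $i$. Hence each
monochromatic component of color $i$ is a connected subgraph of $B-R_i$.
\end{proof}

\subsection{Deducing the Theorem}

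The sets $R_i$ are supplied by the following lemma, which is proved in the next
section.

\begin{lemma}
\label{lem:main}
Let $k,w,\Delta\in\N$, and let $B$ be a graph with layered treewidth at most $w$
and maximum degree at most $\Delta$. Then there are sets
$R_1,\dots,R_k\subseteq V(B)$, with no vertex in more than two of them, such that
each $B-R_i$ is $(6kw\Delta)^{(4k+3)^2}$-fragmented.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:main}]
By Lemma~\ref{lem:split} with $\xi=0$, there is a spanning subgraph $B$ of $G$
with maximum degree at most $\Delta:=t(5w)^s$ such that $G-E(B)$ is
$(s-1)$-degenerate. Being a subgraph of $G$, the graph $B$ has layered treewidth
at most $w$. Apply Lemma~\ref{lem:main} to $B$ with $k=s+2$, and then apply
Lemma~\ref{lem:color}.
\end{proof}

\section{Main Lemma}
\label{sec:mainlemma}

Each set $R_i$ contains every $k$-th layer, which cuts $B$ into thin strips. The
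strips for different $i$ overlap, so we cannot treat them independently. However,
all their components are contained in just two graphs of bounded treewidth, which
we treat one after the other.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take a tree-decomposition and a layering $(V_1,V_2,\dots)$ of $B$ in which each
bag has at most $w$ vertices in each layer. Let $\Lambda(i,m)$ be the union of the
layers $V_j$ with $j\equiv i\pmod m$, and define
\[
H:=B-\Lambda(0,2k)\qquad\text{and}\qquad H':=B-\Lambda(k,2k).
\]
Each component of $H$ or $H'$ is contained in $2k-1$ consecutive layers. So both
graphs have treewidth less than $\tau:=2kw$. Put $b:=3\tau\Delta=6kw\Delta$.

First apply Lemma~\ref{lem:disjoint} to $H$, with the empty set to be avoided, and
ask for $k+1$ sets. We obtain pairwise disjoint sets
$S_1,\dots,S_{k+1}\subseteq V(H)$ such that each $H-S_i$ is $a$-fragmented, where
$a:=b^{4k+4}$. Let
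\[
A:=(S_1\cup\dots\cup S_k)\cap V(H').
\]
Then $H'[A]=B[A]$ is a subgraph of $H-S_{k+1}$, so it is $a$-fragmented. This is
the only purpose of the spare set $S_{k+1}$.

Now apply Lemma~\ref{lem:disjoint} to $H'$ and $A$. We obtain pairwise disjoint
sets $S'_1,\dots,S'_k\subseteq V(H')\setminus A$ such that each $H'-S'_i$ is
$c$-fragmented, where
\[
c:=a(ab)^{4k}=b^{16k^2+24k+4}\leq b^{(4k+3)^2}.
\]
For $i\in[k]$, define
\[
R_i:=\Lambda(i,k)\cup S_i\cup S'_i.
\]
Each vertex is in exactly one of $\Lambda(1,k),\dots,\Lambda(k,k)$, and in at most
one of the $2k$ pairwise disjoint sets $S_1,\dots,S_k,S'_1,\dots,S'_k$. So no
vertex is in more than two of $R_1,\dots,R_k$.

Finally, let $C$ be a component of $B-R_i$. Since $C$ avoids $\Lambda(i,k)$, it is
contained in $k-1$ consecutive layers. Thus it cannot meet both $\Lambda(0,2k)$
and $\Lambda(k,2k)$. So $C$ is a connected subgraph of $H-S_i$ or of $H'-S'_i$,
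and has at most $\max\{a,c\}=c$ vertices.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Allowing Apex Vertices}
\label{sec:apex}

Apex vertices cause no difficulty, because they have bounded degree in $B$.

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Let $Z$ be the set of deleted vertices, and let $\Delta$ and $B$ be given by
Lemma~\ref{lem:split}. Apply Lemma~\ref{lem:main} to $B-Z$ with $k=s+2$. We obtain
sets $R_1,\dots,R_{s+2}$, with no vertex in more than two of them, such that each
$B-Z-R_i$ is $c$-fragmented, where $c$ depends only on $s$, $w$ and $\Delta$. A
component of $B-R_i$ that avoids $Z$ has at most $c$ vertices. Any other component
consists of at most $\xi$ vertices of $Z$ and at most $\xi\Delta$ components of
$B-Z-R_i$. So Lemma~\ref{lem:color} applies with $\eta:=\xi+(\xi\Delta+1)c$.
\end{proof}

\section{Lower Bound}
\label{sec:lower}

This section is independent of the previous ones. The \emph{triangular grid} on
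$[n]\times[m]$ has edges from $(i,j)$ to $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$,
whenever these vertices exist. Its \emph{rows} are the sets $\{i\}\times[m]$, and
its \emph{columns} are the sets $[n]\times\{j\}$. The Hex Lemma \cite{Gale} states
that every $2$-coloring of the triangular grid on $[n]\times[n]$ has a
monochromatic path with at least $n$ vertices.

Liu and Wood \cite{LW1} combined the Hex Lemma with a vertex dominating the whole
grid, which destroys the bound on layered treewidth. We dominate each row
separately instead, and use a branching construction to ensure that the same
colors dominate every row. A similar arrangement of dominated rows is used for a
different purpose in \cite{LW5}.

We start from the standard example (see \cite{WoodSurvey}). Fix $\eta\in\N$. Let
$F_1$ be the path on $\eta+1$ vertices, and let $F_{j+1}$ consist of $\eta$
disjoint copies of $F_j$ and one vertex adjacent to all the others. By induction,
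$F_j$ has treewidth at most $j$ and has no $K_{j,j+2}$ subgraph. Moreover, in
every coloring of $F_j$ with clustering $\eta$, some $(j+1)$-clique receives $j+1$
distinct colors. This is clear for $F_1$, and it passes from $F_j$ to $F_{j+1}$
because some copy of $F_j$ avoids the color of the added vertex.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n:=\eta+1$, and let $\mathcal Q$ be the set of $(s-1)$-cliques of $F_s$. (If
$s=1$, then $\mathcal Q=\{\emptyset\}$.) For each sequence
$\sigma=(Q_1,\dots,Q_j)$ of members of $\mathcal Q$ with $0\leq j\leq n$, take a
new graph $G_\sigma$. It is a copy of $F_s$ if $j<n$, and a copy of the triangular
grid on $[n]\times[sn^3]$ if $j=n$. For $i\in[j]$, let $K_{\sigma,i}$ be the copy
of $Q_i$ in $G_{(Q_1,\dots,Q_{i-1})}$. Form $G$ from the disjoint union of the
graphs $G_\sigma$ as follows: for each $\sigma$ of length $n$ and each $i\in[n]$,
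add all edges between $K_{\sigma,i}$ and row $i$ of $G_\sigma$.

\emph{Layered treewidth.} Let $V_i$ consist of the vertices of the graphs
$G_\sigma$ with $\sigma$ of length $i-1$, together with row $i$ of every grid, for
$i\in[n]$. This is a layering of $G$. Give each copy of $F_s$ a tree-decomposition
with bags of size at most $s+1$. Give each grid the tree-decomposition whose bags
are the unions of two consecutive columns. For each $\sigma=(Q_1,\dots,Q_j)$ with
$j\geq1$, add $K_{\sigma,1}\cup\dots\cup K_{\sigma,j}$ to every bag for
$G_\sigma$. Then join one node of the tree for $G_\sigma$ to a node of the tree
for $G_{(Q_1,\dots,Q_{j-1})}$ whose bag contains the clique $K_{\sigma,j}$. The
result is a tree-decomposition of $G$. Since $K_{\sigma,i}$ consists of $s-1$
vertices of $V_i$, each bag has at most $s+1$ vertices in each layer.

\emph{Excluded subgraph.} Suppose that $G$ has a $K_{s,s+6}$ subgraph. Grid
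vertices have degree at most $s+5$, so none is on the side of size $s$. Each grid
vertex has only $s-1$ neighbors outside the grids, so none is on the other side.
Hence the subgraph lies in one copy of $F_s$, which is impossible.

\emph{Coloring.} Suppose that $G$ has a coloring with colors $1,\dots,s+1$ and
clustering $\eta$. Each copy of $F_s$ has a clique using all the colors, and hence
has an $(s-1)$-clique using the colors $1,\dots,s-1$. Choosing $Q_1,\dots,Q_n$ in
turn, we find $\sigma=(Q_1,\dots,Q_n)$ such that every $K_{\sigma,i}$ uses the
colors $1,\dots,s-1$. Each of these colors then appears at most $\eta$ times in
each row of the grid $G_\sigma$. So at most $n(s-1)\eta<sn^2$ vertices of
$G_\sigma$ have a color in $[s-1]$. Cut $G_\sigma$ into $sn^2$ disjoint blocks of
$n$ consecutive columns. Some block uses only the colors $s$ and $s+1$. By the Hex
Lemma, it contains a monochromatic path with at least $n>\eta$ vertices, a
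contradiction.
\end{proof}

\section{Open Problems}
\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the number of colors, but we
have not tried to optimize the clustering. Can the exponent of $t$ in
Theorem~\ref{thm:main} be made independent of $s$? Our proof chooses its own
lists, and we do not know whether the theorem holds for arbitrary lists of size
$s+2$. Finally, Liu and Wood \cite{LW1} asked whether graphs drawn in a fixed
surface with a bounded number of crossings per edge are $4$-colorable with bounded
clustering. By Theorem~\ref{thm:lower}, a positive answer would have to use more
than bounded layered treewidth and an excluded $K_{3,t}$ subgraph.

\end{document}
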